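\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\tev}{~\text{TeV}}
\newcommand{\gev}{~\text{GeV}}
\newcommand{\eK}{\mathbf{K}}
\newcommand{\eE}{\mathbf{E}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Higgs Jets from Top-Partners without a Production Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for top-partners rely on the Higgs boson from $T\to th$ being boosted enough to form a single fat jet. How often this happens is normally found by simulating a chosen production process. We derive a closed-form lower bound on this fraction that holds at parton level for every parity-conserving production mechanism, at any mass and collider energy. For $m_T=1.5\tev$ and jet radius $1.2$ the bound is $86\%$, and no such bound can exceed $90\%$. With arbitrary polarization, $72\%$ is still guaranteed. We also show that the Higgs transverse momentum spectrum alone fixes the top-partner mass, yield and transverse momentum distribution through exact sum rules. These apply to QCD pair production at the $14\tev$ LHC for all $m_T>1.33\tev$.
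\end{abstract}

\maketitle

\section{Introduction}

Vector-like quarks that mix with the top quark are among the simplest additions to the standard model (SM). Such top-partners cancel the top-loop divergence of the Higgs mass in little Higgs theories~\cite{Schmaltz}, and they generate the top mass in seesaw versions of topcolor~\cite{Chivukula}. The mixing lets them decay to Higgs bosons, which are energetic because the parent is heavy. Our aim is to find out what can be said about these Higgs bosons without knowing how the parent was made.

Kribs, Martin and Roy~\cite{KMR} proposed top-partners as a source of Higgs bosons suited to jet substructure methods~\cite{BDRS}. They simulated QCD pair production at four masses up to $1\tev$, and found a $5\sigma$ signal in $h\to b\bar b$ with $10~\text{fb}^{-1}$ for masses up to $800\gev$. They traced this success to kinematics: in their samples the Higgs $p_T$ peaks near $m_T/2$, and a large fraction of the Higgs bosons are boosted.

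The Higgs boson has since been found in other channels~\cite{Higgs}, and the same signature is now used to look for the top-partner itself. Pair production searches exclude a singlet below $1.48\tev$~\cite{CMSpair}, and a partner that always decays to $th$ below $1.66\tev$~\cite{ATLASpair}. Single production has been probed up to $3\tev$~\cite{CMSsingle}. Each of these analyses takes its boosted fraction from a simulation of one production process. The known analytic expression for the fraction of $h\to b\bar b$ decays inside one jet is a small-angle result at fixed Higgs $p_T$~\cite{DPS}, so it also needs a production model before it gives a yield.

Some features of a two-body decay are known to be independent of production. The laboratory \emph{energy} of a daughter of an unpolarized parent peaks at its rest-frame value~\cite{Stecker,AFK}, provided, for a massive daughter, that the parent is not too fast~\cite{AFK,AFHK}. For a massless daughter, certain weighted averages of the energy do not depend on the parent's velocity~\cite{KSSY}. Much earlier, inclusive $\pi^0$ spectra were related to the spectra of their decay photons~\cite{pions}. Jet selections, however, depend on \emph{transverse momentum}. The familiar exact feature of that variable is the Jacobian peak, which requires a parent with no transverse motion.

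In this paper we obtain exact results for the $p_T$ of a massive daughter whose parent does move transversely. Our main result is a nearly optimal lower bound on the fraction of Higgs bosons captured in one jet. It turns the kinematic observation behind Ref.~\cite{KMR} into a guarantee for all masses and production spectra. We also replace the approximate rule $p_T\sim m_T/2$ by an exact formula for $m_T$ in terms of the Higgs $p_T$ spectrum. To our knowledge both results are new. They concern the signal only: we have simulated no events, and we claim no new discovery significance or mass exclusion.

The paper is organized as follows. Sec.~\ref{sec:setup} fixes the model and our assumptions. Sec.~\ref{sec:tools} deals with polarization and develops the tools. The bounds and sum rules are derived in Sec.~\ref{sec:results} and applied to two models in Sec.~\ref{sec:models}. We close with a discussion in Sec.~\ref{sec:discussion}. One convexity calculation is left to the Appendix.

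\section{Top-partner decay to the Higgs boson}
\label{sec:setup}

We use the minimal model of Ref.~\cite{KMR}, an electroweak singlet quark of charge $2/3$ with
\begin{equation}
\mathcal L\supset y_1 Q_3Ht^c+\delta\,Tt^c+MTT^c .
\label{eq:lag}
\end{equation}
The heavy eigenstate, also called $T$, decays to $th$ about a quarter of the time. The couplings matter below only through this branching fraction and the spin analyzing power, so the results hold equally for other spin-$1/2$ partners.

In the $T$ rest frame the Higgs boson has energy and momentum
\begin{equation}
\begin{split}
E_*&=\frac{m_T^2+m_h^2-m_t^2}{2m_T}\equiv m_h\cosh\xi,\\
p_*&=m_h\sinh\xi\equiv m_hx_0 .
\end{split}
\end{equation}
We write $P_T=m_T\sinh\chi$ for the transverse momentum of the top-partner and $p_T$ for that of the Higgs boson, with $m_\perp^2=m_h^2+p_T^2$. Numerical values use $m_h=125\gev$ and $m_t=172.5\gev$.

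We work in the narrow-width approximation and treat $T\to th$ and $h\to b\bar b$ as two-body decays, with massless $b$ quarks. A Higgs boson is \emph{captured} if $\Delta R_{b\bar b}=\sqrt{\Delta y^2+\Delta\phi^2}<R$. This is the condition for the Cambridge/Aachen or anti-$k_t$ algorithm to merge the two quarks in isolation. We take $R\le2$.

Nothing is assumed about the momentum distribution of the top-partner. Parton distributions, intermediate resonances and radiation in production, to any order, are therefore included.

\section{Boosted Higgs bosons from moving top-partners}
\label{sec:tools}

\subsection{Polarization in pair and single production}
\label{sec:pol}

Fix the momentum of one top-partner and sum over the rest of the event. Since $T$ has spin $1/2$, the direction $\mathbf n$ of the Higgs boson in the $T$ rest frame is distributed as
\begin{equation}
\frac{1}{4\pi}\,(1+\mathbf a\cdot\mathbf n),\qquad |\mathbf a|\le1 ,
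\label{eq:pol}
\end{equation}
where $\mathbf a$ is the polarization times the analyzing power.

Suppose the beams are unpolarized and production conserves parity. Reflection in the plane containing the beam and the $T$ momentum is then a symmetry of production. It reverses the components of an axial vector that lie in the plane, so $\mathbf a$ is normal to the plane. Reversing the normal component of $\mathbf n$ changes the sign of $\mathbf a\cdot\mathbf n$ and leaves $p_T$ unchanged. The polarization therefore drops out of the $p_T$ distribution, and we may treat the decay as isotropic.

This covers pair production to all orders in QCD. It does not cover electroweak single production. Nor does it cover a sample selected by cuts on the decay products of the other top-partner, since spin correlations can polarize such a sample. We take the decay to be isotropic for now and return to these cases in Sec.~\ref{sec:polarized}.

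\subsection{Strategy}

A moving parent throws some Higgs bosons forward and others backward, so its motion can help or hurt. To weigh the two effects we express any efficiency for a moving parent in terms of efficiencies for parents at rest. Three tools are needed.

\begin{itemize}
\item {\bf Capture criterion:} Boost along the beam until the Higgs boson has zero rapidity. Put $r=p_T/m_h$ and $c=\sqrt{1+r^2}$. Let $\vartheta$ be the rest-frame decay angle measured from the flight direction, and $\sigma=\sin\vartheta$. The quarks have energies $E_\pm=\frac12m_h(c\pm r\cos\vartheta)$. They make angles $\theta_\pm$ with the flight direction, where $\sin\theta_\pm=\sigma/(c\pm r\cos\vartheta)$. From $m_h^2=4E_+E_-\sin^2(\theta_{b\bar b}/2)$ their opening angle satisfies $\cot(\theta_{b\bar b}/2)=r\sigma$.

At latitude $\lambda$ on the sphere of directions, lengths in $(y,\phi)$ are angular lengths divided by $\cos\lambda$. Hence $\Delta R\ge\theta_{b\bar b}$.

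For an upper bound, suppose $c\sigma>1$. Then $r>c|\cos\vartheta|$, so both $\theta_\pm<\pi/2$. Follow the great circle from the Higgs direction to each quark. After an angle $\theta$ the latitude obeys $|\lambda|\le\theta$, so
\begin{equation}
\Delta R\le\sum_\pm\int_0^{\theta_\pm}\!\frac{d\theta}{\cos\theta}
=\sum_\pm\artanh(\sin\theta_\pm).
\end{equation}
By the addition formula, the hyperbolic tangent of this sum is $2c\sigma/(1+c^2\sigma^2)$. Therefore
\begin{equation}
2\arctan\frac1{r\sigma}\le\Delta R\le2\artanh\frac1{c\sigma}.
\label{eq:DR}
\end{equation}
Capture is thus ensured by $c\sigma>\kappa\equiv\coth(R/2)$, and it requires $r\sigma>\tilde\kappa\equiv\cot(R/2)$. Since $\cos\vartheta$ is uniform, the capture probability lies between
\begin{equation}
e_-(r)=\sqrt{1-\frac{\kappa^2}{c^2}},\quad
e_+(r)=\sqrt{1-\frac{\tilde\kappa^2}{r^2}} .
\label{eq:epm}
\end{equation}
Here and below, the square root of a negative number is read as zero. At small $R$ both expressions reduce to the result of Ref.~\cite{DPS}.

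\item {\bf Projection:} Choose a unit transverse vector $\hat{\mathbf e}$ with a uniformly random azimuth $\varphi$. Let $q=\mathbf p_T\cdot\hat{\mathbf e}$, and define $\tau$ by $\mathbf P_T\cdot\hat{\mathbf e}=m_T\sinh\tau$, so that $|\tau|\le\chi$. In the $T$ rest frame the four-vector $(0,\hat{\mathbf e})$ has time component $-\sinh\tau$ and spatial length $\cosh\tau$. If $\theta$ is the angle between $\mathbf n$ and that spatial part, then
\begin{equation}
q=E_*\sinh\tau+p_*\cosh\tau\cos\theta .
\end{equation}
For an isotropic decay, $q/m_h$ is therefore uniform on
\begin{equation}
\big[\sinh(\tau-\xi),\ \sinh(\tau+\xi)\big].
\label{eq:box}
\end{equation}
This is the spacelike counterpart of the flat energy distribution used in Refs.~\cite{Stecker,AFK,AFHK,KSSY}. As we recall, the idea of using a single momentum component already appears, for photons, in the $\pi^0$ literature~\cite{pions}.

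\item {\bf Transfer formula:} Let $e(r)$ be any nondecreasing efficiency. Define
\begin{equation}
\varepsilon(x)=\int_0^{\pi/2}\!d\theta\,\sin\theta\;e(x\sin\theta).
\label{eq:eps}
\end{equation}
This is the mean efficiency for a parent at rest with decay momentum $m_hx$, and it is also nondecreasing. Set $G(x)=x\,\varepsilon(|x|)$.

Consider first a step, $e=\Theta(r-r_0)$. Then $G(x)=\sgn(x)\sqrt{x^2-r_0^2}$, and for $r>r_0$
\begin{equation}
\begin{split}
&\big\langle G'(r\cos\varphi)\big\rangle_\varphi\\
&\quad=\frac2\pi\int_{r_0}^r\frac{x\,dx}{\sqrt{(x^2-r_0^2)(r^2-x^2)}}=1 .
\end{split}
\end{equation}
For $r<r_0$ the average vanishes. Any nondecreasing $e$ is a positive superposition of steps, so in general
\begin{equation}
e(p_T/m_h)=\big\langle G'(q/m_h)\big\rangle_\varphi .
\label{eq:abel}
\end{equation}
This is Abel's inversion formula. Since $G'\ge0$, we may average over the decay before averaging over $\varphi$. Using Eq.~\eqref{eq:box},
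\begin{equation}
\begin{split}
\langle e\rangle&=\big\langle A(\tau)\big\rangle_\varphi,\\
A(\tau)&=\frac{x_+\varepsilon(x_+)+x_-\varepsilon(|x_-|)}{x_++x_-},
\end{split}
\label{eq:transfer}
\end{equation}
where $x_\pm=\sinh(\xi\pm|\tau|)$. An expression of the same form, for the energy of a massless daughter, appears in Ref.~\cite{KSSY}.
\end{itemize}

We will use the identities
\begin{equation}
x_++x_-=2x_0\cosh\tau,\quad x_+x_-=x_0^2-\sinh^2\tau .
\label{eq:sumprod}
\end{equation}
Very large boosts can be handled at once. If $|\tau|>\xi$, then $x_-<0$ and $|x_-|<x_+$, so $x_-\varepsilon(|x_-|)\ge x_-\varepsilon(x_+)$. It follows that
\begin{equation}
A(\tau)\ge\varepsilon(x_+)\ge\varepsilon(x_0)\qquad(|\tau|>\xi).
\label{eq:fast}
\end{equation}
For $|\tau|\le\xi$, Eq.~\eqref{eq:transfer} is a weighted mean over two parents at rest, one heavier than $T$ and one lighter.

\section{Bounds and sum rules}
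\label{sec:results}

\subsection{The fraction of Higgs bosons in one jet}

For $0\le z\le1$ define
\begin{equation}
B(z)=\int_0^{\sqrt z}\!dn\sqrt{\frac{z-n^2}{1-n^2}}
=\eE(z)-(1-z)\eK(z),
\label{eq:B}
\end{equation}
and set $B=0$ for $z<0$. Here $\eK$ and $\eE$ are the complete elliptic integrals with parameter $z=k^2$. Our main result is that, for any momentum distribution of the top-partner, the captured fraction $f_R$ obeys
\begin{equation}
\boxed{\;f_R\ge f_-\equiv\frac{E_*}{p_*}\,
B\!\left(1-\frac{m_h^2}{E_*^2}\coth^2\frac R2\right).}
\label{eq:main}
\end{equation}

To derive it, apply Eq.~\eqref{eq:eps} to $e_-$. For a parent at rest, $r$ exceeds $r_0$ with probability $\sqrt{1-r_0^2/x^2}$. At fixed $n=\cos\vartheta$, the condition $c\sigma>\kappa$ is such a cut, with $r_0^2=\kappa^2/(1-n^2)-1$. Integrating over $n$ gives
\begin{equation}
\varepsilon_-(x)=\frac{\sqrt{1+x^2}}{x}\,
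B\!\left(1-\frac{\kappa^2}{1+x^2}\right),
\label{eq:epsminus}
\end{equation}
so $f_-=\varepsilon_-(x_0)$. It is enough to show $A(\tau)\ge\varepsilon_-(x_0)$ for every $\tau$. By Eq.~\eqref{eq:fast}, only $|\tau|\le\xi$ remains.

The key step is the change of variable
\begin{equation}
v=\frac{1}{x^2+\frac14}.
\end{equation}
The Appendix shows that $\varepsilon_-$ is a convex, nonincreasing function of $v$. Write it as $\Phi(v)$, and let $v_\pm$ and $v_0$ correspond to $x_\pm$ and $x_0$. By convexity $A(\tau)\ge\Phi(\bar v)$, where
\begin{equation}
\bar v=\frac{x_+v_++x_-v_-}{x_++x_-}
=\left(x_+x_-+\tfrac14\right)v_+v_- .
\end{equation}
Now $1/(v_+v_-)=(x_+x_--\frac14)^2+\frac14(x_++x_-)^2$. Inserting Eq.~\eqref{eq:sumprod}, we find
\begin{equation}
v_0-\bar v=v_0v_+v_-\sinh^2\tau\left(\sinh^2\tau+\tfrac34\right)\ge0 .
\end{equation}
Hence $A(\tau)\ge\Phi(\bar v)\ge\Phi(v_0)=f_-$. Averaging over $\varphi$ and over the top-partner momentum proves Eq.~\eqref{eq:main}.

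For the criterion $c\sigma>\kappa$ the bound is attained at $P_T=0$. For the exact criterion $\Delta R<R$ there is little room to improve it. Repeating the integral above with $e_+$ shows that a parent with $P_T=0$ has
\begin{equation}
f_R\le f_+\equiv B\!\left(1-\frac{m_h^2}{p_*^2}\cot^2\frac R2\right).
\label{eq:upper}
\end{equation}
The best possible production-independent bound thus lies between $f_-$ and $f_+$. The two coincide as $R\to0$ at fixed $Rp_*/m_h$. Table~\ref{tab:floors} shows that they differ by less than four percentage points at $1.5$, $2$ and $3\tev$.

Every Higgs boson counted in $f_-$ has $c>\kappa$, that is, $p_T>m_h/\sinh(R/2)$. The bound therefore already allows for a $p_T$ cut of $196\gev$ at $R=1.2$, or $304\gev$ at $R=0.8$.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c||c|c||c|c|}\hline
$m_T$ & \multicolumn{2}{c||}{$R=0.8$} & \multicolumn{2}{c||}{$R=1.2$}
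& \multicolumn{2}{c|}{$f_{\rm cut}(p_0)$}\\ \cline{2-7}
(TeV) & $f_-$ & $f_+$ & $f_-$ & $f_+$ & $200\gev$ & $350\gev$\\ \hline
0.8 & 25.3 & 30.1 & 59.5 & 68.0 & 73.1 & 23.9\\
1.0 & 49.1 & 53.4 & 72.5 & 78.9 & 82.8 & 54.5\\
1.5 & 74.3 & 77.1 & 86.2 & 89.8 & 92.3 & 79.0\\
2.0 & 84.2 & 86.1 & 91.6 & 93.9 & 95.7 & 87.9\\
3.0 & 92.1 & 93.1 & 95.8 & 97.0 & 98.1 & 94.5\\ \hline
\end{tabular}
\caption{Values in percent of Eqs.~\eqref{eq:main}, \eqref{eq:upper} and \eqref{eq:cut}. At least a fraction $f_-$ of the $h\to b\bar b$ decays is captured, and no production-independent bound can exceed $f_+$. At least a fraction $f_{\rm cut}$ of the Higgs bosons has $p_T>p_0$. The thresholds are those of Refs.~\cite{BDRS} and \cite{ATLASpair}.}
\label{tab:floors}
\end{table}

\subsection{Thresholds and general taggers}

For a sharp cut $p_T>p_0=m_h\sinh\rho$, with $0<\rho<\xi$, a parent at rest is not the worst case. Here $\varepsilon(x)=\sqrt{1-\sinh^2\rho/x^2}$. Put $w=\tanh|\tau|$ and use $\sinh^2\alpha-\sinh^2\rho=\sinh(\alpha+\rho)\sinh(\alpha-\rho)$. For $|\tau|\le\xi$ this gives
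\begin{equation}
A(\tau)=\frac{Q(w)+Q(-w)}{2\sinh\xi},
\end{equation}
where
\begin{equation}
Q(w)=\sqrt{\prod_\pm\big[\sinh(\xi\pm\rho)+w\cosh(\xi\pm\rho)\big]} .
\end{equation}

There are three ranges to consider.
\begin{enumerate}
\item For $|\tau|<\xi-\rho$, $Q$ is the geometric mean of two positive linear functions that are not proportional, so it is strictly concave. The even combination $Q(w)+Q(-w)$ then decreases with $|\tau|$. A small transverse boost \emph{lowers} the acceptance.
\item For $\xi-\rho\le|\tau|\le\xi$, $Q(-w)$ vanishes and $Q(w)$ increases.
\item For $|\tau|>\xi$, Eq.~\eqref{eq:fast} gives $A(\tau)\ge A(0)$.
\end{enumerate}
The minimum is therefore at $|\tau|=\xi-\rho$, where
\begin{equation}
A=\frac{\sqrt{\sinh2\xi\,\sinh(2\xi-2\rho)}}{2\sinh\xi\cosh(\xi-\rho)} .
\end{equation}
Simplifying, the fraction of Higgs bosons with $p_T>p_0$ is at least
\begin{equation}
f_{\rm cut}(p_0)=\sqrt{\frac{\tanh(\xi-\rho)}{\tanh\xi}} .
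\label{eq:cut}
\end{equation}

This bound makes no reference to the Higgs decay, so it can be combined with a calibrated tagger. Suppose the tagging probability is at least $e(p_T)$, where $e$ is nondecreasing and $e(0)=0$. Superposing steps, the tagged fraction is at least $\int_0^{p_*}f_{\rm cut}(p_0)\,de(p_0)$.

\subsection{Polarized top-partners}
\label{sec:polarized}

Two bounds hold for any polarization. First, the density in Eq.~\eqref{eq:pol} is at most twice the isotropic one. The probability of losing a Higgs boson can at most double, so
\begin{equation}
f_R\ge2f_--1 ,
\label{eq:pol1}
\end{equation}
and the same holds for $f_{\rm cut}$.

The second bound is better when $P_T$ is small. Let $\chi\le\xi$, and orient $\hat{\mathbf e}$ so that $\tau\ge0$. By Eq.~\eqref{eq:pol}, the density of $x=q/m_h$ on $[-x_-,x_+]$ is linear and nonnegative. It is thus a mixture of the two densities $2(x_+-x)/L^2$ and $2(x+x_-)/L^2$, where $L=x_++x_-$. Integrating by parts, and using that $G$ is odd, the corresponding averages of $G'$ are
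\begin{equation}
\begin{split}
\frac{2G(x_-)}{L}+\frac{2}{L^2}\int_{x_-}^{x_+}\!G\,dx&\ge\varepsilon(x_-),\\
\frac{2G(x_+)}{L}-\frac{2}{L^2}\int_{x_-}^{x_+}\!G\,dx&\ge\varepsilon(x_+).
\end{split}
\end{equation}
The inequalities follow from $x\varepsilon(x_-)\le G(x)\le x\varepsilon(x_+)$ on the range of integration. Both $x_\pm$ are at least $\sinh(\xi-\chi)$, so Eq.~\eqref{eq:abel} gives
\begin{equation}
f_R\ge\varepsilon_-\big(\sinh(\xi-\chi)\big).
\label{eq:pol2}
\end{equation}

\subsection{Mass and yield from the Higgs spectrum}

We return to parity-conserving production, and assume only that $P_T=0$ occurs with probability zero. Let $N$ be the expected number of $T\to th$ decays. From the Higgs spectrum construct
\begin{equation}
F(\omega)=\frac1\pi\int_{m_h|\sinh\omega|}^\infty
\frac{dp_T\;dN/dp_T}{\sqrt{p_T^2-m_h^2\sinh^2\omega}} .
\label{eq:F}
\end{equation}
This is the distribution $dN/dq$ of the projected momentum, evaluated at $q=m_h\sinh\omega$.

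Let $\nu$ be the probability distribution of $\tau$, and put $d\mu=N\,d\nu/(2p_*\cosh\tau)$. By Eq.~\eqref{eq:box},
\begin{equation}
F(\omega)=\int d\mu(\tau)\,\Theta\big(\xi-|\omega-\tau|\big).
\label{eq:conv}
\end{equation}
All the information about production is in $\mu$. Because $\varphi$ is uniform, $\mu$ is even, has no point masses, and gives positive weight to every interval adjacent to $\tau=0$.

Suppose now that every top-partner has $\chi\le\xi$, that is,
\begin{equation}
P_T/m_T\le p_*/m_h .
\label{eq:cond}
\end{equation}
For $\omega\ge0$ the condition $\tau<\omega+\xi$ is then automatic, and $F(\omega)=\mu(\tau>\omega-\xi)$. In particular $F(0)$ is the total weight of $\mu$, and $F$ vanishes for $\omega\ge2\xi$. Since $\mu$ is even,
\begin{equation}
F(\xi+\Delta)+F(\xi-\Delta)=F(0),\qquad0\le\Delta\le\xi .
\label{eq:reflect}
\end{equation}
Setting $\Delta=0$ shows that \emph{the distribution of $q$ falls to half of its central value exactly at $q=p_*$}. No other positive $q$ has this property, because $\mu$ has weight on both sides of the origin.

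Integrating Eq.~\eqref{eq:reflect} over $\Delta$ gives $\int_0^\infty F\,d\omega=\xi F(0)$. From Eq.~\eqref{eq:F}, $F(0)=(N/\pi)\langle1/p_T\rangle$. The $\omega$ integral is done by substituting $m_h\sinh\omega=p_T\cos\psi$, with the result
\begin{equation}
\boxed{\;\xi=\frac{\big\langle\,\eK(p_T^2/m_\perp^2)/m_\perp\big\rangle}
{\big\langle1/p_T\big\rangle}\;}
\label{eq:mass}
\end{equation}
and then
\begin{equation}
m_T=m_h\cosh\xi+\sqrt{m_t^2+m_h^2\sinh^2\xi}\,.
\end{equation}
Neither the top quark nor the second top-partner has to be reconstructed, and no spectral shape is fitted.

As a check, for $m_h\to0$ Eq.~\eqref{eq:mass} becomes $\langle p_T^{-1}\ln(2p_T/p_*)\rangle=0$. For a parent at rest this is Euler's integral $\int_0^{\pi/2}\ln(2\sin\theta)\,d\theta=0$.

The formula degrades in a controlled way if a fraction $\beta$ of the top-partners violates Eq.~\eqref{eq:cond}. By Eq.~\eqref{eq:conv}, $\int_0^\infty F\,d\omega$ is still $\xi$ times the total weight of $\mu$, while $F(0)=\mu(|\tau|<\xi)$. The factor $1/\cosh\tau$ suppresses large $|\tau|$, so $F(0)$ misses at most a fraction $\beta$ of the total. The right side of Eq.~\eqref{eq:mass} then lies between $\xi$ and $\xi/(1-\beta)$.

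Eq.~\eqref{eq:mass} uses the whole spectrum, including soft Higgs bosons. There are also relations that use only boosted ones. Take $\Delta_0\le\xi$ and any bounded function $g$ on $[0,\Delta_0]$ with zero integral. By Eq.~\eqref{eq:reflect}, the weight
\begin{equation}
W(p_T)=\int_{\xi-\Delta_0}^{\xi+\Delta_0}\!\!d\omega\,
\frac{g(|\omega-\xi|)\,\Theta(p_T-m_h\sinh\omega)}{\sqrt{p_T^2-m_h^2\sinh^2\omega}}
\end{equation}
has $\langle W\rangle=0$ at the true mass. It is bounded, and it vanishes for $p_T<m_h\sinh(\xi-\Delta_0)$. A mass hypothesis can thus be tested above any threshold smaller than $p_*$. These weights extend those of Ref.~\cite{KSSY} from the energy of a massless particle to the transverse momentum of a massive one.

Finally, $F(\xi+\Delta)=\mu(\tau>\Delta)$ determines $\mu$ completely. Integrating $N=2p_*\int\cosh\tau\,d\mu$ by parts gives
\begin{equation}
N=4p_*\left[F(\xi)+\int_0^\infty\!d\Delta\,\sinh\Delta\;F(\xi+\Delta)\right].
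\label{eq:rate}
\end{equation}
Once the mass is known, the total yield follows from the Higgs bosons with $p_T>p_*$ alone. So does $\nu$, and hence the $P_T$ distribution of the top-partner, since a rotationally symmetric distribution is fixed by its projection on a line.

\section{Top-partners in specific models}
\label{sec:models}

Ref.~\cite{KMR} showed that Eq.~\eqref{eq:lag} describes both the simplest little Higgs model and the top quark seesaw. The two can produce top-partners quite differently, so they illustrate the scope of our results.

\subsection{The simplest little Higgs}

In this model~\cite{Schmaltz} top-partners are made in pairs by QCD and singly by $W$ exchange. In pair production the energy of each partner is at most $\sqrt s/2$, so $\cosh\chi\le\sqrt s/(2m_T)$. Eq.~\eqref{eq:cond} then holds in every event provided that
\begin{equation}
m_T^2\ge m_h\sqrt s+m_t^2-m_h^2 .
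\label{eq:LHC}
\end{equation}
At $\sqrt s=14\tev$ it suffices that $m_T\ge1.33\tev$. The sum rules therefore apply throughout the mass range left open by Refs.~\cite{CMSpair,ATLASpair}.

With integrated luminosity $\mathcal L_{\rm int}$, the expected number of captured Higgs bosons is at least
\begin{equation}
2\,\sigma_{T\bar T}\,\mathcal L_{\rm int}\,
BR(T\to th)\,BR(h\to b\bar b)\,f_- .
\label{eq:yield}
\end{equation}
Take $m_T=1.5\tev$, $R=1.2$, branching fractions of $0.25$ and $0.58$, and $3~\text{ab}^{-1}$. This gives about $750$ captured Higgs bosons per femtobarn of cross section, before tagging and event selection.

Single production yields polarized top-partners. For the same mass and radius, Eq.~\eqref{eq:pol1} guarantees $f_R\ge72\%$. For those produced with $P_T\le300\gev$, Eq.~\eqref{eq:pol2} raises this to $80\%$.

\subsection{Top quark seesaw}

This theory~\cite{Chivukula} contains a massive color-octet vector boson, whose decay to $T\bar T$ can enlarge the pair production rate~\cite{DKM}. The $P_T$ spectrum then depends on the octet mass, its width, and its interference with QCD.

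None of these enters our bounds. If the octet couplings conserve parity, Eq.~\eqref{eq:yield} holds as written. So do the sum rules, since Eq.~\eqref{eq:LHC} used only energy conservation. The resonance cannot shift the mass given by Eq.~\eqref{eq:mass}; it shows up in the reconstructed $P_T$ distribution. If the couplings are chiral, Eq.~\eqref{eq:pol1} still applies.

\section{Discussion}
\label{sec:discussion}

We have shown that the large boosted fraction on which Ref.~\cite{KMR} rests is a property of the decay. No choice of production spectrum can push it below Eq.~\eqref{eq:main}, or below Eq.~\eqref{eq:pol1} if the top-partner is polarized. We have also found an exact replacement for the Jacobian peak. The half-height point of the projected momentum distribution stays at $p_*$ for any transverse motion allowed by Eq.~\eqref{eq:cond}. Unlike the energy peak, it is built from a variable that is invariant under boosts along the beam.

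These results do not amount to a complete search. Capture in one jet precedes flavor tagging and substructure cuts, and a significance also requires the backgrounds. Cuts on the top quark from the same decay are correlated with the Higgs direction and are not covered. A finite width, or radiation in the $T$ decay, spreads $p_*$ over a range. As long as production and decay factorize, the bounds hold at each $p_*$ and can be averaged over it. The sum rules receive corrections from these effects and from detector resolution. We have not computed those corrections, or the statistical precision of the mass determination.

The sum rules also assume full rapidity coverage, although boosted Higgs bosons stay close to their parent in rapidity. The on-shell relation $p\cdot P=m_TE_*$ implies
\begin{equation}
\begin{split}
m_\perp\cosh(y_h-y_T)&\le\frac{E_*}{\cosh\chi}+p_T\tanh\chi\\
&\le\sqrt{E_*^2+p_T^2},
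\end{split}
\end{equation}
so $\sinh|y_h-y_T|\le p_*/m_\perp$. For $m_T=1.5\tev$ and $p_T>350\gev$ the separation is below $1.44$. Our bounds hold at each top-partner momentum separately, so they apply with no rapidity loss to sufficiently central top-partners.

Finally, the particle recoiling against the Higgs boson entered only through its mass. The same bounds therefore hold for a bottom-partner decaying to $bh$, and for a neutralino decaying to a Higgs boson and an invisible particle. In the latter case, when production conserves parity and Eq.~\eqref{eq:cond} holds, Eq.~\eqref{eq:mass} gives $p_*$ even though the parent cannot be reconstructed.

\appendix*

\section{Convexity of the capture efficiency}

We show that Eq.~\eqref{eq:epsminus} defines a convex function $\Phi(v)$ on $0<v\le4$ whenever $\kappa^2\ge3/2$. This includes all $R\le2$, since $\coth^21\simeq1.72$. Differentiating Eq.~\eqref{eq:B} gives
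\begin{equation}
B'(z)=\frac12\int_0^{\sqrt z}\!\frac{dn}{\sqrt{(z-n^2)(1-n^2)}}=\frac12\eK(z).
\end{equation}
Hence $B$, $B'$ and $B''$ are all positive for $0<z<1$.

Put $a=1+3v/4$ and $b=1-v/4$, so that $x^2=b/v$ and $1+x^2=a/v$. Then
\begin{equation}
\Phi=u\,B(z),\qquad u=\sqrt{\frac ab},\qquad z=1-\frac{\kappa^2v}{a}.
\end{equation}
With dots denoting $d/dv$,
\begin{equation}
\dot z=-\frac{\kappa^2}{a^2},\quad
\ddot z=\frac{3\kappa^2}{2a^3},\quad
\frac{\dot u}{u}=\frac1{2ab},\quad
\frac{\ddot u}{u}=\frac{3v}{16a^2b^2}.
\end{equation}
Wherever $z>0$, it follows that
\begin{equation}
\frac{\ddot\Phi}{u}=\frac{\kappa^4}{a^4}B''
+\frac{\kappa^2}{a^3}\left(\frac32-\frac1b\right)B'
+\frac{3v}{16a^2b^2}B .
\end{equation}
The condition $z>0$ means $v<1/(\kappa^2-3/4)\le4/3$. Then $b>2/3$, and all three terms are positive.

On this range $\Phi$ is therefore convex. It is nonincreasing, because $\varepsilon_-$ is nondecreasing in $x$. It falls continuously to zero at the end of the range and vanishes beyond it. Its slope is thus nondecreasing on all of $0<v\le4$, as required.

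The entries of Table~\ref{tab:floors} can be checked with the expansions
\begin{equation}
\begin{split}
B(z)&=\frac{\pi z}{4}\left(1+\frac z8+\frac{3z^2}{64}+\frac{25z^3}{1024}+\dots\right),\\
B(1-\zeta)&=1-\frac\zeta2\left(\Lambda+\frac12\right)
-\frac{\zeta^2}{16}\left(\Lambda-\frac34\right)\\
&\quad-\frac{3\zeta^3}{128}(\Lambda-1)-\dots,
\end{split}
\end{equation}
where $\Lambda=\ln(4/\sqrt\zeta)$.

\end{document}
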